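# Pseudoparticle perturbation theory of the Hubbard chain to all orders: vertices, convergence, and breakdown at the zone edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmelo, Castro Neto, and Campbell wrote the Hamiltonian of the Hubbard chain, on the states with real rapidities, as a formal series in the pseudoparticle scattering order and evaluated its first two terms. We obtain every term in closed form, as a finite sum over trees of two-pseudoparticle phase shifts. For every repulsion, below half filling and at nonzero magnetization, we prove that the series converges geometrically to the exact Bethe-ansatz energy of the finite chain when $\eta\le c\,d^2$. Here $\eta$ is the excitation density plus the inverse length, $d$ is the distance of the spin pseudoparticles from the edge of their zone, and $c$ does not depend on the length. This criterion is optimal up to the constant, since the series diverges on certain states with only four excited pseudoparticles. The second-order Landau functional nevertheless holds for all states of low excitation density, with an error $O(\eta^3)$ per site. No higher truncation improves this uniform error.

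## I. INTRODUCTION

Since Lieb and Wu solved the Hubbard chain by the Bethe ansatz (BA) [1,2], much work has gone into recasting their equations as a theory of interacting excitations. One outcome is the pseudoparticle description, in which the BA quantum numbers are momenta of fermions and the energy is a Landau functional of their occupations [3].

Carmelo, Castro Neto, and Campbell [4] gave this description an operator form. Their main result is an expansion $\sum_p\hat H^{(p)}$ of the normal-ordered Hamiltonian, where $\hat H^{(p)}$ describes forward scattering of $p$ pseudoparticles. They computed $\hat H^{(1)}$ and $\hat H^{(2)}$. They also argued that the higher terms are universal functions of the two-body phase shifts, and that $\hat H^{(p)}$ is of order $p$ in the excitation density.

The formalism was later extended to complex rapidities [5] and rewritten in terms of pseudofermions with shifted momenta [6]; Ref. [7] is a review. To our knowledge, this literature contains neither the general term nor an estimate of the remainder. The closest rigorous result is Kozlowski's asymptotic expansion, to all orders in the inverse length, for particle-hole states of the XXZ chain [8]. Other methods for finite-size corrections are developed in Refs. [9,10]. Tree expansions are known for the thermal free energy of BA systems [11,12], where the edges carry bare scattering kernels and the expansion does not start from a Fermi sea.

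In the present article we find all terms of the pseudoparticle series and a sharp criterion for its convergence. The results hold at finite length and allow an extensive number of excitations. The expansion parameter turns out to be the excitation density divided by the squared distance to the edge of the spin zone. The power counting of Ref. [4] is therefore correct away from that edge, and we show that it fails near it.

Section II fixes the notation and describes the Fermi sea. In Sec. III we replace the BA equations by an exact system containing only dressed quantities. Section IV gives the vertices and proves convergence. Section V treats the zone edge, and Sec. VI contains concluding remarks. Two appendices complete the proofs.

## II. PSEUDOPARTICLE STATES AND THE FERMI SEA

Consider a Hubbard ring of $L$ sites with unit hopping and repulsion $U=4u$. It holds $N$ electrons, $M$ of them with spin down. Set $n=N/L$, $m=(N-2M)/L$ and $h=2\pi/L$. Throughout, $(u,n,m)$ lies in a fixed compact subset of
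$$u>0,\qquad 0<m<n<1 ,$$
and the positive constants $c,C$ depend only on this subset.

There are two colors, $c$ and $s$. The $c$ pseudomomenta are $q\in h(\mathbb Z+M/2)$ modulo $2\pi$. The $s$ pseudomomenta are $q=-q_s+h(j-\frac12)$ with $1\le j\le N-M$, where $q_s=\pi(n+m)/2$ is the zone edge. A *state* is a choice of $N$ occupied $c$ values and $M$ occupied $s$ values. We usually suppress the color, so that sums and integrals include a sum over it. All $c$ variables are taken modulo $2\pi$.

A rapidity $r$ is written $k$ for color $c$ and $S$ for color $s$. The bare phases are $\varphi_{cc}=0$ and
$$\varphi_{sc}(S,k)=-\varphi_{cs}(k,S)=\frac1\pi\arctan\Big(S-\frac{\sin k}{u}\Big),\qquad 
\varphi_{ss}(S,S')=-\frac1\pi\arctan\frac{S-S'}2 . \tag{1}$$
A measure $\rho$ on rapidities has the counting function
$$z_\alpha(r)=\delta_{\alpha c}\,r+\int\varphi(r,r')\,d\rho(r') . \tag{2}$$
A *real solution* for a state assigns a real rapidity $R(q)$ to every occupied $q$, in such a way that
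$$z(R(q))=q,\qquad \rho=h\sum_{q\ \rm occ}\delta_{R(q)} . \tag{3}$$
Its energy is
$$E=\sum_{q\ \rm occ}e(R(q)),\qquad e_c(k)=-2\cos k,\quad e_s=0 . \tag{4}$$
These are Eqs. (30)–(32) of Ref. [4], without the terms that are constant at fixed $N$ and $M$. All our theorems concern Eqs. (3) and (4). The number $E$ is an eigenvalue of the electronic Hamiltonian whenever the associated Bethe wave function is nonzero [1,2].

Let $q_{Fc}=\pi n$ and $q_{Fs}=\pi(n-m)/2$. We call the intervals $[-q_{F\alpha},q_{F\alpha}]$ the *seas*, and denote Lebesgue measure on them by $\nu^0$. The four endpoints are denoted by $q_F$, with a sign $\iota_F=+1$ at a right endpoint and $\iota_F=-1$ at a left one.

The reference state fills consecutive pseudomomenta as symmetrically as possible. Its occupations are $N^0(q)$, and $\delta N(q)$ is the eigenvalue of $:\!\hat N(q)\!:\;=\hat N(q)-N^0(q)$. We describe a state by the measure
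$$\mu=h\sum_{q\ \rm occ}\delta_q-\nu^0=h\sum_q\delta N(q)\,\delta_q+\mu_L . \tag{5}$$
The part $\mu_L=h\sum_qN^0(q)\delta_q-\nu^0$ is the same for all states. It is the error of a Riemann sum, so $|\int f\,d\mu_L|\le Ch\sup_{\rm seas}|f'|$.

Let $n_{ex}L$ be the number of pseudoparticle-pseudohole pairs. Our two parameters are
$$\eta=n_{ex}+\frac1L,\qquad d={\rm dist}\big({\rm supp}\,\mu_s,\{\pm q_s\}\big). \tag{6}$$

We need four properties of the Fermi sea, which are proved in Appendix A.

**(a)** Every state has a real solution.

**(b)** Exactly one positive, compactly supported measure $\rho^0$ is mapped onto $\nu^0$ by its own counting function $z^0$. It is even, and $dz^0/dr>0$. As $\eta\to0$, the difference $\rho-\rho^0$ tends to zero in the bounded-Lipschitz norm, uniformly over all real solutions.

The bulk energy is $E_0=h^{-1}\int e\,d\rho^0$. From now on we use $x=z^0(r)$ as coordinate, with inverse $R^0$, and we keep the symbols $\varphi$ and $e$ for the transformed functions. Put
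$$(\mathcal Kf)(x)=\int\partial_t\varphi(x,t)\,f(t)\,d\nu^0(t).$$

**(c)** The operator $1+\mathcal K$ has a bounded inverse on the continuous functions on the seas.

We can therefore define the phase shifts, bands and velocities by
$$(1+\mathcal K)\Phi(\cdot,y)=-\varphi(\cdot,y),\qquad 
\epsilon(y)=e(y)+\int e'(t)\,\Phi(t,y)\,d\nu^0(t),\qquad v=\epsilon' . \tag{7}$$
The first equation also determines $\Phi(x,y)$ for $x$ outside the seas. These are the quantities of Refs. [3,4], up to additive constants in the bands.

**(d)** At the zone edge, $v_s(\pm q_s)=0$ and $v_s'(\pm q_s)<0$.

## III. CLOSED EQUATIONS FOR THE RAPIDITIES

We first describe where the dressed quantities are analytic. For large $|S|$, Eq. (2) gives a convergent expansion in $1/S$,
$$z^0_s(S)=\pm q_s-\frac{2m}{S}+O(S^{-2}),\qquad \pm{\rm Re}\,S>0 . \tag{8}$$
On sufficiently thin strips $|{\rm Im}\,r|<b$, the phases (1) are holomorphic and bounded. By (b) and (8) we also have ${\rm Re}\,dz^0/dr>0$ there, so $z^0$ is univalent. Let $\Omega$ be the image of the strips, and let $\|\cdot\|$ be the supremum norm on $\Omega$. By (8) and Koebe's quarter theorem, $\Omega$ contains a disc of radius $cd^2$ around every point of ${\rm supp}\,\mu$. We also fix a complex neighborhood $V$ of the seas, relatively compact in $\Omega$.

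The phase shift is holomorphic and bounded on $\Omega\times\Omega$. We split it as
$$\Phi=\theta+\tilde\Phi,\qquad \theta(x,y)=\frac1\pi\arctan\frac{R^0_s(x)-R^0_s(y)}2 , \tag{9}$$
where $\theta=0$ unless both colors are $s$.

When one rapidity is bounded, $\varphi$ is holomorphic in the reciprocal of the other near $\pm\infty$. Hence $\tilde\Phi$ and $\epsilon$ extend holomorphically to fixed discs around $\pm q_s$. So does $\Phi$, provided its other argument lies in $V$. After decreasing $b$, these functions have bounded derivatives on $\Omega$. Only $\theta$ is singular, and only when both of its arguments approach the same edge.

Now take a real solution with small $\eta$, and define
$$g(x)=x-z(R^0(x)),\qquad X(q)=z^0(R(q)).$$
The functions $\varphi(r,\cdot)$ are uniformly bounded and Lipschitz in the rapidity, so $\|g\|$ is small by (b). Equation (3) becomes
$$X(q)=q+g(X(q)). \tag{10}$$
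Thus $X(q)-q$ is the eigenvalue of the operator $:\!\hat Q(q)\!:$ of Ref. [4]. To first order, $X(q)$ is the canonical momentum of Ref. [6]. For $q\in V$, Eq. (10) has a unique solution, which is holomorphic in $q$. This defines $X$ on the whole of the seas as well.

For $f$ holomorphic on $\Omega$, set
$$T[f]=\int f(X(q))\,d\mu(q)+\sum_F\iota_F\int_{q_F}^{X(q_F)}f'(x)\,[g(x)-x+q_F]\,dx . \tag{11}$$
Substituting $q=x-g(x)$ in $\int f(X(q))\,d\nu^0(q)$ and integrating by parts gives the exact identity
$$h\sum_{q\ \rm occ}f(X(q))-\int f\,d\nu^0=T[f]+\int f'g\,d\nu^0 . \tag{12}$$
For $f=\varphi(x,\cdot)$ the left side equals $-g(x)$. Therefore $(1+\mathcal K)g(x)=-T[\varphi(x,\cdot)]$. We invert $1+\mathcal K$ and then apply (12) to $f=e$. The result is
$$\boxed{\;g(x)=T[\Phi(x,\cdot)],\qquad h(E-E_0)=T[\epsilon].\;} \tag{13}$$
Equations (10), (11) and (13) are exact at finite $L$. The linear response of the seas is contained in $\Phi$ and $\epsilon$, and their nonlinear response sits at the four Fermi points.

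To count scattering orders, we replace $\mu$ by $\lambda\mu$ in (11). The first term of (11) is then at most $C|\lambda|\eta\|f\|$; for the part $\mu_L$ this follows from Cauchy's estimate for $f\circ X$ on $V$. The second term is at most $C\|g\|^2\|f\|$. Hence
$$\sup_{x\in\Omega}\big|T[\Phi(x,\cdot)]\big|\le C_1\big(|\lambda|\eta+\|g\|^2\big). \tag{14}$$
In particular, every real solution with small $\eta$ satisfies $\|g\|\le2C_1\eta$, whatever the value of $d$.

Next we solve the system for complex $\lambda$. Choose $\delta=c_0d^2$, with $c_0$ so small that $C_1\delta\le1/8$ and that the discs of radius $4\delta$ around ${\rm supp}\,\mu\cup V$ lie in $\Omega$. For any holomorphic $g$ with $\|g\|<\delta$, Eq. (10) defines $X(q)$ by contraction, and $X(q)$ depends holomorphically on $g$. Suppose that
$$|\lambda|\eta\le\delta/(8C_1). \tag{15}$$
By (14), the holomorphic map $g\mapsto T[\Phi]$ sends the ball of radius $\delta$ into the ball of radius $\delta/4$. By Cauchy's estimate it has Lipschitz constant at most $1/2$ on the ball of radius $\delta/2$. It therefore has a unique fixed point there, which is holomorphic in $\lambda$ and obeys
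$$\|g\|\le2C_1|\lambda|\eta . \tag{16}$$
At this fixed point we define, for any state,
$$\mathcal E(\lambda)=h^{-1}T[\epsilon]=\sum_{p\ge1}\lambda^pH^{(p)} . \tag{17}$$
The operator $\hat H^{(p)}$ is obtained by replacing $\delta N(q)$ with $:\!\hat N(q)\!:$ in (5).

## IV. PSEUDOPARTICLE PERTURBATION THEORY TO ALL ORDERS

Let $\mathcal T_p$ be the set of rooted trees with $p$ labelled black vertices and any number of unlabelled white vertices, each white vertex having at least two children. Children are unordered. These are the rooted Greg trees [13]; there are $1,3,22,262,\dots$ of them.

Black vertex $a$ is placed at $x_a=q_a$, and each white vertex at one of the four Fermi points. If vertex $a$ has $j$ children, put $D_a=j-1$ when it is black and $D_a=j-2$ when it is white.

**Theorem 1.** *For every $p\ge1$,*
$$H^{(p)}=\frac1{h\,p!}\int F_p(q_1,\dots,q_p)\,d\mu(q_1)\cdots d\mu(q_p), \tag{18}$$
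*where the vertex $F_p$ depends on $u,n,m$ but not on $L$, and is given by*
$$F_p=\sum_{\mathcal T_p}\ \sum_{\substack{\text{white}\\ \text{positions}}}\ \prod_{\text{white}}\iota_F\ \prod_a\partial_{x_a}^{D_a}\Big[\epsilon'(x_{\rm root})\prod_{b\text{ child of }a}\partial_{x_b}\Phi(x_a,x_b)\Big]. \tag{19}$$
*At a leaf, $D_a=-1$ means that the derivative with respect to $x_a$ inside the bracket is omitted. Positions are inserted after differentiation.*

*Proof.* For small $\lambda$, Lagrange's theorem [14] applied to (10) gives
$$f(X(q))=f(q)+\sum_{j\ge1}\frac1{j!}\,\partial^{j-1}(f'g^j)(q).$$
Insert this in (12). In the integral over $\nu^0$, the term $j=1$ is the last term of (12), and the terms $j\ge2$ are total derivatives. Hence
$$T[f]=\lambda\int\Big[f+\sum_{j\ge1}\frac{\partial^{j-1}(f'g^j)}{j!}\Big]d\mu+\sum_F\iota_F\sum_{j\ge2}\frac{\partial^{j-2}(f'g^j)(q_F)}{j!}. \tag{20}$$
The first part is a black vertex with $j\ge0$ children. The second is a white vertex with $j\ge2$ children. Each factor $g(x)=T[\Phi(x,\cdot)]$ attaches a subtree through one edge. A child of a black or white vertex carries fewer powers of $\lambda$ than its parent, so the iteration terminates at every order. Finally, $g^j/j!$ is the exponential generating function for unordered sets of $j$ labelled subtrees. Every tree therefore occurs once, with weight $1/p!$. ∎

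The first two vertices are $F_1=\epsilon$ and
$$F_2(q,q')=W(q,q')+\sum_F\iota_Fv(q_F)\Phi(q_F,q)\Phi(q_F,q'), \tag{21}$$
where
$$W(x,y)=v(x)\Phi(x,y)+v(y)\Phi(y,x).$$
Thus $2\pi F_2$ is the Landau $f$ function, Eq. (42) of Ref. [4]. Omitting $\mu_L$ in (18) gives the operators of that paper. Keeping it adds the finite-size corrections.

The first new term is
$$hH^{(3)}=\int\Big[vg_2+\tfrac12(vg_1^2)'\Big]d\mu+\sum_F\iota_F\Big[vg_1g_2+\tfrac16(vg_1^3)'\Big](q_F), \tag{22}$$
where
$$g_1(x)=\int\Phi(x,q)\,d\mu(q),\qquad 
g_2(x)=\int\partial_q\Phi(x,q)\,g_1(q)\,d\mu(q)+\tfrac12\sum_F\iota_F\,\partial_q\Phi(x,q_F)\,g_1(q_F)^2 .$$

We now estimate the series.

**Theorem 2.** *There are constants $c,C$, independent of $L$ and of the state, with the following properties.*

*(i) If $\eta\le c$, every real solution satisfies*
$$\big|E-E_0-H^{(1)}-H^{(2)}\big|\le CL\eta^3, \tag{23}$$
*with no condition on $d$.*

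*(ii) For every state and every $p\ge3$,*
$$|H^{(p)}|\le CL\eta^3\Big(\frac{C\eta}{d^2}\Big)^{p-3}. \tag{24}$$

*(iii) If $\eta\le cd^2$, the state has exactly one real solution, and*
$$E=E_0+\sum_{p\ge1}H^{(p)} . \tag{25}$$
*On the span of these states, $\sum_p\hat H^{(p)}$ converges geometrically in operator norm.*

*Proof.* The main point is that $W$ has a bounded gradient on $\Omega\times\Omega$, although $\Phi$ does not. Since $\theta$ is antisymmetric, the singular part of $W$ is $[v(x)-v(y)]\,\theta(x,y)$. Let $S$ and $S'$ be the rapidities of $x$ and $y$. Equation (8) and property (d) give
$$|\partial_x\theta|\le C\frac{(1+|S|)^2}{(1+|S-S'|)^2},\qquad 
|v(x)-v(y)|\le C\frac{|S-S'|}{(1+|S|)(1+|S'|)} .$$
The product of these bounds is bounded, because $1+|S|\le(1+|S'|)(1+|S-S'|)$. The term $v'\theta$ is bounded too, and the same holds for $\partial_y$.

Consider either a real solution with $\lambda=1$ and small $\eta$, or the fixed point for a complex $\lambda$ satisfying (15). Put $\beta=|\lambda|\eta$. In both cases $\|g\|\le C\beta$, and the segment from $q$ to $X(q)$ lies in $\Omega$.

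The remainders below are holomorphic in any integration variable that lies in $V$. Each integration against $\lambda\mu$ therefore contributes a factor $C\beta$. From (10) and (13),
$$\epsilon(X)=\epsilon(q)+v(X)g(X)+O(\beta^2),\qquad 
g(x)=\lambda\int\Phi(x,X(q'))\,d\mu(q')+O(\beta^2).$$
After symmetrizing the double integral we obtain
$$\lambda\int\epsilon(X)\,d\mu=\lambda\int\epsilon\,d\mu+\frac{\lambda^2}2\iint W(X(q),X(q'))\,d\mu\,d\mu+O(\beta^3).$$
The gradient bound allows us to replace $W(X(q),X(q'))$ by $W(q,q')$, at a cost $O(\beta^3)$.

For $x\in V$ the derivative $\partial_y\Phi(x,y)$ is bounded, so $g=\lambda g_1+O(\beta^2)$ on $V$. The Fermi-point part of $T[\epsilon]$ is consequently
$$\frac{\lambda^2}2\sum_F\iota_Fv(q_F)g_1(q_F)^2+O(\beta^3).$$
Comparison with (21) gives
$$T[\epsilon]=h\big(\lambda H^{(1)}+\lambda^2H^{(2)}\big)+O(\beta^3). \tag{26}$$

For a real solution, (26) is statement (i). Cauchy's estimate on the boundary of the disc (15) gives (ii).

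For (iii), take $c$ so small that the disc (15) contains $|\lambda|\le2$. A real solution exists by (a). Any real solution has $\|g\|\le2C_1\eta<\delta/2$, so its function $g$ is the unique fixed point at $\lambda=1$. This determines the rapidities through (10), and it gives $E-E_0=\mathcal E(1)$. ∎

## V. THE EDGE OF THE PSEUDO-BRILLOUIN ZONE

We now show that the factor $d^2$ is necessary. Fix $u$ and $\kappa>0$, and let $L\to\infty$ with $(n,m)$ converging. Remove any four $s$ pseudoparticles from the reference state and put them at the consecutive pseudomomenta
$$q_j=\bar q+hj,\qquad j=\pm\tfrac12,\pm\tfrac32,\qquad \frac{hm}{(q_s-\bar q)^2}\to\kappa . \tag{27}$$
These states have $\eta=5/L$, and $\eta/d^2$ tends to the finite limit $5\kappa/(2\pi m)$.

**Theorem 3.** *(i) If $\kappa$ is sufficiently large, there is a number $\lambda_*<1$ such that, for all large $L$, the states (27) satisfy*
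$$\limsup_{p\to\infty}|H^{(p)}|^{1/p}\ge1/\lambda_* .$$
*In particular, the pseudoparticle series diverges on them.*

*(ii) For every $\ell\ge3$ and all sufficiently small $\kappa$, the states (27) satisfy*
$$\liminf_{L\to\infty}\ \frac1{L\eta^3}\Big|E-E_0-\sum_{p\le\ell}H^{(p)}\Big|>0 .$$

*Proof.* We eliminate everything except the four displaced pseudoparticles. Write $\mu=h\sum_j\delta_{q_j}+\mu'$, so that $\mu'$ is supported in the seas. Let $T'$ be the functional (11) with $\lambda\mu'$ in place of $\mu$. It involves $g$ only on $V$.

Regard $\mathbf X=(X_j)$ as four parameters in a small fixed disc $\Delta$ around $q_s$. The contraction argument of Sec. III, carried out on $V$, solves
$$g(x)=\lambda h\sum_j\Phi(x,X_j)+T'[\Phi(x,\cdot)],\qquad x\in V,$$
for all $|\lambda|\le c/h$, with $g=O(\lambda h)$. Using this solution, define for $x\in\Delta$
$$\tilde g(x;\mathbf X,\lambda)=\lambda h\sum_j\tilde\Phi(x,X_j)+T'[\Phi(x,\cdot)],\qquad 
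Y(\mathbf X,\lambda)=T'[\epsilon]-\lambda\int\epsilon\,d\mu' .$$
Both functions are holomorphic and symmetric in the $X_j$. They satisfy $\tilde g=O(\lambda h)$ and $Y=O(\lambda^2h^2)$, as do their derivatives in $x$ and $\mathbf X$ on a smaller disc. The full system becomes
$$X_j=q_j+\lambda h\sum_l\theta(X_j,X_l)+\tilde g(X_j;\mathbf X,\lambda), \tag{28}$$
$$h\mathcal E=\lambda h\sum_j\epsilon(X_j)+Y(\mathbf X,\lambda)+\lambda\int\epsilon\,d\mu' . \tag{29}$$

Let $\mathcal E^{\rm reg}(\lambda)$ be the function obtained by dropping $\theta$ from (28). By contraction, $h\mathcal E^{\rm reg}$ is holomorphic and bounded for $|\lambda|\le c/h$. Its Taylor coefficient of order $p$ is therefore at most $C(Ch)^{p-1}$.

Now keep $\lambda$ bounded. Put $x_0=\bar q+\tilde g(\bar q;\bar q,\dots,\bar q,\lambda)$ and $X_j=x_0+h\xi_j$. For bounded $\xi$, Eqs. (8) and (27) give
$$\tfrac12\big[R_s^0(X_j)-R_s^0(X_l)\big]\to\kappa(\xi_j-\xi_l),\qquad 
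\tilde g(X_j;\mathbf X,\lambda)=x_0-\bar q+O(h^2).$$
Hence (28) converges locally uniformly to
$$\xi_j=j+\frac\lambda\pi\sum_l\arctan\kappa(\xi_j-\xi_l). \tag{30}$$
Suppose that the solution $\xi_j=j$ of (30) at $\lambda=0$ is continued, together with the arctangents, along a compact path on which the Jacobian is nonzero. By the implicit function theorem, the solution of (28) can be continued along the same path for large $L$, and it converges uniformly to that of (30).

We next compare the energies. Summing (28) over $j$ cancels $\theta$, so $\sum_j\xi_j=O(h)$. Without $\theta$ one has $\xi_j=j+O(h)$. Expand (29) around $X_j=x_0$.

- Since $Y$ is symmetric, its linear term is proportional to $\sum_j\xi_j$. Its values on the two solutions therefore differ by $O(h^4)$.
- The linear term of $\sum_j\epsilon(X_j)$ is $hv(x_0)\sum_j\xi_j$. It is $o(h^2)$, because $v(x_0)\to0$ by (d).

Only the quadratic term of $\epsilon$ remains. As $\sum_jj^2=5$, we find, uniformly along the path,
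$$\mathcal E(\lambda)-\mathcal E^{\rm reg}(\lambda)=\frac{\lambda h^2}2\,v_s'(q_s)\Big[\sum_j\xi_j^2-5\Big]+o(h^2), \tag{31}$$
where $\xi$ now solves (30). The coefficient $v_s'(q_s)$ is nonzero by (d).

For large $\kappa$, Appendix B constructs such a path inside the open unit disc. It runs from $0$ to a point $\lambda_0\ne0$ and then around a closed loop, after which $\sum_j\xi_j^2$ has a different value. The function $\mathcal E^{\rm reg}$ is single valued. By (31), $\mathcal E$ is therefore not single valued along this path when $L$ is large. Its radius of convergence cannot exceed the maximum $\lambda_*<1$ of $|\lambda|$ on the path. This proves (i).

For small $\kappa$, Theorem 2(iii) applies, so $\mathcal E(1)=E-E_0$. The solution of (30) is holomorphic in the pair $(\lambda\kappa,\kappa^2)$ near the origin. When the second variable is set to zero, it is $\xi_j=j/(1-4\lambda\kappa/\pi)$. Thus (31) holds on the whole disc $|\lambda|\le2$, and we may take its Taylor remainder of order $\ell$ at $\lambda=1$. The remainder of $\mathcal E^{\rm reg}$ is $O(h^\ell)=o(h^2)$. Consequently
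$$\lim_{L\to\infty}h^{-2}\Big[E-E_0-\sum_{p\le\ell}H^{(p)}\Big]=\frac52(\ell+1)\,v_s'(q_s)\Big(\frac{4\kappa}\pi\Big)^{\ell}\big[1+O_\ell(\kappa)\big].$$
This is nonzero for small $\kappa$. Since $L\eta^3=125/L^2$, statement (ii) follows. ∎

## VI. CONCLUDING REMARKS

We have obtained all pseudoparticle vertices of the Hubbard chain and shown that their series is controlled by $\eta/d^2$. The series converges whenever this ratio is below one constant, and it diverges on some states for which the ratio is below a larger constant. We close with several remarks.

First, concerning Ref. [4], Theorem 1 establishes the universal form proposed there, and Theorem 2 establishes the proposed power counting when $d$ is bounded below. The states of Theorem 3 have vanishing excitation density, but their four pseudoparticles lie near the top of the spin band. They do not affect the applications of Ref. [4] to excitations near the Fermi points.

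Second, the same vertices govern finite-size effects, since $L$ enters (18) only through $h$ and $\mu$. For symmetric seas the midpoint rule gives
$$\int f\,d\mu_L=-\frac{h^2}{24}\sum_F\iota_Ff'(q_F)+O(h^4).$$
Hence $H^{(1)}$ contains the known term $-\pi[v_c(q_{Fc})+v_s(q_{Fs})]/(6L)$ [9].

Third, the derivation of (13) and (19) uses only analytic phases, an increasing counting function, bounded seas and the invertibility of $1+\mathcal K$. For any BA system with these properties and finitely many colors, the same formulas describe the solutions near the Fermi sea.

Finally, some questions remain open. Our constants are not explicit, and we have not treated $m=0$, $n=1$ or complex rapidities. Theorem 3 shows that the criterion is sharp using distances $d$ of order $L^{-1/2}$. We do not know whether divergence also sets in at $\eta$ of order $d^2$ when $L\to\infty$ at fixed $d$, or whether the divergent series can always be resummed.

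## APPENDIX A: PROPERTIES OF THE FERMI SEA

The fixed-point argument for (a) follows Griffiths' treatment of the Heisenberg chain [15]; for the Hubbard ground state see Ref. [16]. The positive kernels used in (b) and (d) come from Lieb and Wu [2].

**Proof of (a).** Given rapidities $(k_j,S_l)$, define new ones $(k_j',S_l')$ by
$$k_j'=q_j-h\sum_l\varphi_{cs}(k_j,S_l),\qquad 
h\sum_j\varphi_{sc}(S_l',k_j)=q_l-h\sum_{l'}\varphi_{ss}(S_l,S_{l'}).$$
In the second equation, the left side increases from $-hN/2$ to $hN/2$ as a function of $S_l'$. The right side has modulus at most
$$\tfrac h2(N-M-1)+\tfrac h2(M-1)=\tfrac h2(N-2).$$
The map is thus continuous and has bounded range. Brouwer's theorem gives a fixed point, which solves (3).

**Proof of (b) and (c).** We proceed in four steps.

*Step 1: compactness.* Let $m_\Lambda=\rho_s(S>\Lambda)$, and integrate $z_s$ against $\rho_s$ over $S>\Lambda$. The mutual phases of these rapidities cancel by antisymmetry. Therefore
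$$m_\Lambda\,[\,q_s-O(1/\Lambda)\,]\le\int_{S>\Lambda}z_s\,d\rho_s\le m_\Lambda\,q_{Fs}+C\eta .$$
Since $q_s-q_{Fs}=\pi m>0$, we get $m_\Lambda\le C\eta$ for a fixed large $\Lambda$. The same holds for $S<-\Lambda$.

Every sequence of real solutions with $\eta\to0$ and convergent parameters thus has a weakly convergent subsequence. The limit $\rho$ is supported in $|S|\le\Lambda$. The counting functions converge uniformly, so the counting function $z$ of $\rho$ maps it onto $\nu^0$. Together with (a), this proves that $\rho^0$ exists.

*Step 2: monotonicity.* Let $\rho$ be any measure with the defining property of $\rho^0$. For an interval $I$ we have $\rho(I)\le|z(I)|$, so $d\rho\le|z'|\,dr$.

Let $\sigma$ be the density of $\rho_s$, and let $\tilde\rho$ be the image of $\rho_c$ under $s(k)=\sin k/u$. Introduce
$$a_j(x)=\frac{j}{\pi(j^2+x^2)},\qquad G_0(x)=\frac1{4\cosh(\pi x/2)},\qquad G_1=G_0*a_1 .$$
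Here $a_2=a_1*a_1$, and both $G_0$ and $G_1$ have integral $1/2$. Equation (2) gives $z_s'=a_1*\tilde\rho-a_2*\sigma$. By Fourier transformation,
$$z_s'=G_0*\tilde\rho+G_1*(z_s'-\sigma),\qquad 
a_1*\sigma=G_1*\tilde\rho-G_0*(z_s'-\sigma). \tag{A1}$$
Let $\gamma=\sup(-z_s')\ge0$. Then $z_s'-\sigma\ge-2\gamma$, and (A1) gives $z_s'>-\gamma$ everywhere. A positive $\gamma$ would be attained, because $z_s'$ vanishes at infinity. Hence $\gamma=0$, which implies $z_s'>0$ and $z_s'\ge\sigma$.

For color $c$ we have $z_c'=1+s'(k)f(s(k))$, where $f=a_1*\sigma$. By (A1), $0\le f\le G_1*\tilde\rho$. Put $\tau(x)=u/\sqrt{1-u^2x^2}$ on $I=(-1/u,1/u)$, and $\tau=0$ elsewhere. Each $x\in I$ has two preimages $k$, so
$$\tilde\rho\le(\tau+f)+|\tau-f|=2\tau+2(f-\tau)_+\quad\text{on }I .$$
We now use the inequality $2G_1*\tau<\tau$ on $I$. It expresses the strict positivity of the Lieb–Wu density of $k$ values at half filling and zero field (Lemma 3 of Ref. [2], with $Q=\pi$ and $B=\infty$). It yields
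$$f-\tau<\sup_I(f-\tau)_+\quad\text{on }I .$$
A positive supremum would be attained, since $\tau$ diverges at the ends of $I$. Thus $f<\tau$ on $I$, and $z_c'>0$.

*Step 3: a linear lemma.* Let $0\le\chi\le1$ be a function of the rapidity, with $\chi_s$ compactly supported. We claim that the equation
$$y(r)+\int\partial_{r'}\varphi(r,r')\,\chi(r')\,y(r')\,dr'=0 \tag{A2}$$
has no nonzero bounded real solution. Put $\psi=a_1*(\chi_sy_s)$. The $c$ equation reads $y_c(k)=\psi(s(k))$. Multiply the $s$ equation by $\chi_sy_s$ and integrate:
$$\int\chi_sy_s^2\,dS=\int s'(k)\,\chi_c(k)\,\psi(s(k))^2\,dk-\int_{\mathbb R}\psi^2\le0 .$$
The inequality holds because $s$ is injective on the set where $s'>0$. Hence $\chi_sy_s=0$, and then $y=0$.

*Step 4: uniqueness.* Let $z$ and $\bar z$ belong to two measures as in Step 2. Let $\Gamma$ be a primitive of the indicator function of the seas, extended periodically for color $c$. By monotonicity, the difference of the measures is the derivative of $\Gamma\circ z-\Gamma\circ\bar z$. This function equals $\chi\,(z-\bar z)$ for some $\chi$ as in Step 3. Integration by parts in (2) shows that $z-\bar z$ solves (A2), so it vanishes.

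Uniqueness implies that $\rho^0$ is even. With Step 1 it also implies that $\rho^0$ depends continuously on the parameters, and that the convergence in (b) is uniform.

Finally, $\mathcal K$ is compact, and (A2) with $\chi$ the indicator of the seas is the equation $(1+\mathcal K)y=0$. The Fredholm alternative gives (c). The inverse, and hence $\Phi$ and $\epsilon$, depend continuously on the parameters.

**Proof of (d).** Transposing $1+\mathcal K$ in (7) and using the antisymmetry of $\varphi$ gives
$$\epsilon(y)=e(y)+\int\varphi(y,t)\,v(t)\,d\nu^0(t).$$
Let the seas be $|k|\le Q$ and $|S|\le B$ in rapidity. Let $\chi$ and $\bar\chi$ be the indicators of $|S|\le B$ and $|S|\le\sin Q/u$. Let $J$ be the image of $2\sin k\,dk$ on $[-Q,Q]$ under $s$. Differentiating, and eliminating color $c$, we find that $\omega=d\epsilon_s/dS$ obeys
$$\omega=G_0*J+G_0*\big[\bar\chi\,(a_1*\chi\omega)+a_1*((1-\chi)\omega)\big]. \tag{A3}$$
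The operator acting on $\omega$ on the right has supremum norm at most $1/2$.

Consider the cone of odd functions that are nonnegative for $S>0$. It contains $J$. It is preserved by multiplication with nonnegative even functions, and by convolution with even kernels that decrease on $S>0$. Iterating (A3) therefore gives $\omega\ge G_0*J>0$ for $S>0$.

Using (A3) once more, we have $\omega\ge a_1*\psi$ on $S>0$, where $\psi=G_0*((1-\chi)\omega)$ is odd and positive on $S>0$. For large $S$,
$$(a_1*\psi)(S)=\int_0^\infty[a_1(S-t)-a_1(S+t)]\,\psi(t)\,dt\ge cS^{-3}.$$
On the other hand, $\omega$ is odd, holomorphic at infinity and $O(S^{-2})$, so it is $O(S^{-3})$. By (8), $v_s=\omega/(dz_s^0/dS)$ is then bounded above and below by positive multiples of $q_s-x$ near $q_s$. This proves (d), since $v_s$ is odd.

## APPENDIX B: MONODROMY OF THE FOUR-PSEUDOPARTICLE EQUATIONS

For $-1\le\lambda\le0$, Eq. (30) is the stationarity condition of a uniformly convex function, as for the repulsive Bose gas [17]. It therefore has a unique real solution, which is nondegenerate and analytic in $\lambda$. We continue this solution near $\lambda=-1$.

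Put $\varsigma=\sqrt{\pi/\kappa}$, and rescale by
$$\xi_j=\varsigma y_j/\pi,\qquad \lambda=-1+2\varsigma w/\pi .$$
For increasing real $y_j$, use $\arctan x=\frac\pi2\,{\rm sgn}\,x-\arctan(1/x)$ and $\sum_l{\rm sgn}(j-l)=2j$. Equation (30) becomes
$$y_j=2jw-\frac\lambda\varsigma\sum_{l\ne j}\arctan\frac{\varsigma}{y_j-y_l}. \tag{B1}$$
As $\kappa\to\infty$ this converges, locally uniformly for distinct complex $y_j$, to
$$y_j=2jw+\sum_{l\ne j}\frac1{y_j-y_l}. \tag{B2}$$

We look for solutions of the form $(-\zeta y,-y,y,\zeta y)$. The two independent equations are
$$y^2-\frac12+\frac2{\zeta^2-1}=wy,\qquad \zeta y^2-\frac1{2\zeta}-\frac{2\zeta}{\zeta^2-1}=3wy .$$
Introduce the polynomials
$$A=-3\zeta^3+5\zeta^2+15\zeta-1,\qquad B=2\zeta(\zeta^2-1)(\zeta-3),\qquad P=\zeta^4-10\zeta^2+1 ,$$
all of whose zeros are real. The equations give $y^2=A/B$ and $wy=-P/B$. Hence
$$w^2=\frac{P^2}{AB},\qquad y=-\frac{wA}{P},\qquad \frac1{w^2}\sum_jy_j^2=\frac{2(1+\zeta^2)A^2}{P^2}. \tag{B3}$$
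Two limits are relevant:
$$\begin{aligned}
\zeta\to3:&\quad w^2\sim\frac1{6(\zeta-3)},&\quad w^{-2}\textstyle\sum_jy_j^2&\to20,\\
\zeta\to\infty:&\quad w^2\sim-\zeta/6,&\quad w^{-2}\textstyle\sum_jy_j^2&\to18 .
\end{aligned} \tag{B4}$$
They are joined by the ray $\zeta=3+it$, $t>0$. Multiplying out on this ray gives
$$|AB|^2\,{\rm Im}\,w^2=-6t\,\big(t^{14}+56t^{12}+1168t^{10}+11072t^8+47424t^6+83456t^4+95232t^2+4096\big), \tag{B5}$$
which is negative for all $t>0$.

Now follow this path in the $\zeta$ plane.

1. Start at a real $\zeta$ slightly above $3$. There $w=w_0$ is large and positive, and the $y_j$ are real and increasing.
2. Move along a small quarter circle around $3$ to the ray, and go up the ray.
3. At large $|\zeta|$, pass through the upper half plane to the large negative value of $\zeta$ at which $w^2=w_0^2$.

By (B4) and (B5), $w^2$ never meets $(-\infty,0]$. Thus $w$ describes a closed loop in ${\rm Re}\,w>0$. The $y_j$ remain finite and distinct, and $w_0^{-2}\sum_jy_j^2$ changes from nearly $20$ to nearly $18$.

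The determinant of the full $4\times4$ Jacobian of (B2) is a rational function of $\zeta$. It is positive at the starting point, where the Jacobian is the identity plus a positive semidefinite matrix. It therefore has finitely many zeros. We avoid them by a small change of $w_0$ and of the path.

Fix this loop and take $\kappa$ large. By the implicit function theorem, (B1) has a nondegenerate solution along the loop, and its values of $\sum_jy_j^2$ at the two ends still differ. At the starting point this solution is real and increasing. It is therefore the unique real solution of (30) at $\lambda_0=-1+2\varsigma w_0/\pi\in(-1,0)$, which is reached from $\lambda=0$ along the real axis. On the loop,
$$|\lambda|^2=1-\frac{4\varsigma}\pi\,{\rm Re}\,w+O(\varsigma^2)<1 .$$
This is the path required in Sec. V.
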